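\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cH}{\mathcal H}

\title{Rainbow decompositions by rounding and switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, K\"uhn, Kupavskii and Osthus showed that an edge-coloured dense quasirandom
graph has an approximate decomposition into rainbow Hamilton cycles, or into
rainbow $F$-factors, if the colouring obeys an asymptotically optimal global bound
and a mild local bound. We give a short proof of all four of their main theorems.
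It has two steps:
\begin{itemize}
\item[(i)] a fractional packing is rounded by a martingale process;
\item[(ii)] the remaining defects are repaired by exchanging pairs of vertices.
\end{itemize}
The only result we quote is Freedman's inequality. The proof also relaxes the local
bound for spanning structures from $o(n/\log^4n)$ and $o(n/\log^{2a}n)$, where $a$
depends on $F$, to $o(n/\log n)$.
\end{abstract}
\maketitle

\section{Introduction and our results}

\subsection{Transversals and rainbow colourings}
A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges share
a colour. The basic example is a transversal of a Latin square, which is a rainbow
perfect matching in a properly coloured $K_{n,n}$. In more general colourings, large
rainbow subgraphs exist only if no colour is used too often. A colouring is
\emph{$g$-bounded} if each colour class has at most $g$ edges, and \emph{locally
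$\ell$-bounded} if each colour class has maximum degree at most $\ell$.

Albert, Frieze and Reed~\cite{AFR} found a rainbow Hamilton cycle in every
$\mu n$-bounded colouring of $K_n$, for a small constant $\mu$. Alon, Pokrovskiy and
Sudakov~\cite{APS} found a rainbow cycle of length $n-o(n)$ in every proper
colouring. Approximate decompositions into rainbow spanning structures were obtained
by Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO} and, independently, by Montgomery,
Pokrovskiy and Sudakov~\cite{MPS}. The latter paper needs a weaker global bound, but
its colourings are proper and it does not treat general $F$-factors. Later, Ehard,
Glock and Joos~\cite{EGJ2} found a single rainbow copy of any bounded degree graph
under an asymptotically optimal global bound, for locally $O(1)$-bounded colourings.

Our purpose is to prove the theorems of~\cite{KKKO} by a short and self-contained
argument. Here is a special case, which appears there with $\log^4n$ in place of
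$\log n$.

\begin{corollary}
Every $(1-o(1))\frac n2$-bounded, locally $o(n/\log n)$-bounded colouring of $K_n$
in which the global error term tends to zero slowly enough contains
$(1-o(1))\frac n2$ edge-disjoint rainbow Hamilton cycles.
\end{corollary}

\subsection{Rainbow decompositions of quasirandom graphs}
We use the definitions of~\cite{KKKO}. For a density $d\le1$, an $n$-vertex graph is
\emph{$(\eta,d)$-quasirandom} if all degrees are $(d\pm\eta)n$ and all but at most
$\eta n^2$ pairs of vertices have $(d^2\pm\eta)n$ common neighbours. An
\emph{$\alpha$-decomposition} of $G$ is a family of edge-disjoint subgraphs with at
least $(1-\alpha)e(G)$ edges in total. An \emph{$F$-factor} is a spanning union of
vertex-disjoint copies of $F$. A cycle, or a union of vertex-disjoint copies of $F$,
is an \emph{$\alpha$-spanning} cycle or $F$-factor if it misses at most $\alpha n$
vertices. Throughout, $F$ has $f$ vertices and $h\ge1$ edges.

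The first two results are Theorems~1.4 and~1.5 of~\cite{KKKO}.

\begin{theorem}\label{thm:nearF}
Given $F$ and $\alpha,d_0>0$, one can find $\eta>0$ and $n_0$ with the following
property. If $n\ge n_0$ and $d\ge d_0$, then every $n$-vertex
$(\eta,d)$-quasirandom graph with a $(1+\eta)\frac{fdn}{2h}$-bounded, locally
$\eta n$-bounded colouring has an $\alpha$-decomposition into rainbow
$\alpha$-spanning $F$-factors.
\end{theorem}

\begin{theorem}\label{thm:nearC}
Given $\alpha,d_0>0$, one can find $\eta>0$ and $n_0$ with the following property.
If $n\ge n_0$ and $d\ge d_0$, then every $n$-vertex $(\eta,d)$-quasirandom graph
with a $(1+\eta)\frac{dn}2$-bounded, locally $\eta n$-bounded colouring has an
$\alpha$-decomposition into rainbow $\alpha$-spanning cycles.
\end{theorem}

The next two strengthen Theorems~1.6 and~1.7 of~\cite{KKKO}. There the local bounds
are $\eta n/\log^{2a}n$, for some $a\ge\Delta(F)$, and $\eta n/\log^4n$,
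respectively.

\begin{theorem}\label{thm:F}
Given $F$ and $\alpha,d_0>0$, one can find $\eta>0$ and $n_0$ with the following
property. If $n\ge n_0$ is a multiple of $f$ and $d\ge d_0$, then every $n$-vertex
$(\eta,d)$-quasirandom graph with a $(1-\alpha)\frac{fdn}{2h}$-bounded, locally
$\frac{\eta n}{\log n}$-bounded colouring has an $\alpha$-decomposition into rainbow
$F$-factors.
\end{theorem}

\begin{theorem}\label{thm:C}
Given $\alpha,d_0>0$, one can find $\eta>0$ and $n_0$ with the following property.
If $n\ge n_0$ and $d\ge d_0$, then every $n$-vertex $(\eta,d)$-quasirandom graph
with a $(1-\alpha)\frac{dn}2$-bounded, locally $\frac{\eta n}{\log n}$-bounded
colouring has an $\alpha$-decomposition into rainbow Hamilton cycles.
\end{theorem}

\subsection{The method and its origins}
The proof in~\cite{KKKO} splits the vertices and the colours into logarithmically
many random parts and arranges these by a resolvable design. It applies a defect form
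of the Pippenger--Spencer theorem~\cite{PS} to each piece, and then completes the
factors one at a time with the rainbow blow-up lemma of Glock and Joos~\cite{GJ}. We
keep two of its ideas: a random set of colours is held in reserve, and the packing
problem is encoded in an auxiliary hypergraph. The rest is replaced by two lemmas.

Lemma~\ref{lem:round} rounds a fractional matching in a hypergraph. It is applied
once, to the whole problem, and its output is so evenly distributed that no splitting
into pieces is needed. The process, and the martingale that controls it, are adapted
from the online algorithm of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} for
graphs. Statements of this type are well known~\cite{AY,EGJ1,Kahn}, and part~(i) of
the lemma is a form of Kahn's theorem~\cite{Kahn}. Part~(ii) is tailored to
codegrees that are only a logarithmic factor below the degrees.

Lemma~\ref{lem:switch} completes all the factors, or all the cycles, at the same
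time. It exchanges each badly placed vertex with a well placed one. Such exchanges
are the basis of the reservoir method of B\"ottcher, Montgomery, Parczyk and
Person~\cite{BMPP}; see also~\cite{BHKMPP}. We choose them by the local lemma, which
is also how almost perfect matchings are completed in~\cite{DP,JMS}.

Section~\ref{sec:prelim} contains the tools, including the rounding lemma. We deduce
Theorems~\ref{thm:nearF} and~\ref{thm:nearC} in Section~\ref{sec:near}, and give a
common proof of Theorems~\ref{thm:F} and~\ref{thm:C} in Section~\ref{sec:span}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[t]=\{1,\dots,t\}$, and $a=b\pm c$ means $|a-b|\le c$. In a hierarchy such
as $1/n\ll\eps\ll\delta$, each constant is sufficiently small in terms of those to
its right. Rounding is ignored where it is immaterial. We write $N(v)$ and $N[v]$ for
the open and closed neighbourhoods of $v$, and $d(u,v)=|N(u)\cap N(v)|$. An
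\emph{embedding} is an injective homomorphism. Hypergraphs may have repeated edges.

\subsection{Probabilistic tools}

\begin{lemma}[Freedman's inequality~\cite{Fr}]\label{lem:freedman}
Let $X_0,\dots,X_N$ be a martingale whose steps have absolute value at most $B$, and
suppose that the conditional variances of the steps always sum to at most
$\sigma^2$. Then for $\lambda>0$,
\[
\Pro\big[\max_j|X_j-X_0|\ge\lambda\big]\le
2\exp\Big(-\frac{\lambda^2}{2\sigma^2+B\lambda}\Big).
\]
\end{lemma}

We also need a special case of the Lov\'asz local lemma~\cite{EL}. We include the
usual inductive proof.

\begin{lemma}\label{lem:lll}
Let $X_1,\dots,X_m$ be independent random subsets of a finite set, each of size at
most $k$. If $\sum_j\Pro[r\in X_j]\le\frac1{4k}$ for every element $r$, then with
positive probability the $X_j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
For each $j$ we have
$\sum_{j'\ne j}\Pro[X_j\cap X_{j'}\neq\emptyset]\le\frac1{4k}\sum_r\Pro[r\in X_j]\le\frac14$.
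Let $q(I)$ be the probability that the sets $X_j$ with $j\in I$ are pairwise
disjoint. It suffices to show that $q(I)\ge q(I\setminus\{j\})/2$ for all $j\in I$.
This follows by induction on $|I|$, since
\[
q(I\setminus\{j\})-q(I)\le\sum_{j'\in I\setminus\{j\}}
\Pro[X_j\cap X_{j'}\ne\emptyset]\,q(I\setminus\{j,j'\})
\le\tfrac14\cdot2q(I\setminus\{j\}).\qedhere
\]
\end{proof}

\subsection{Regularity and a partition of the colours}
Let $e_G(X,Y)$ count the pairs $(u,v)\in X\times Y$ with $uv\in E(G)$. Call an
$n$-vertex graph $G$ \emph{$(\eps,d)$-uniform} if $e_G(X,Y)=d|X||Y|\pm\eps n^2$ for
all $X,Y\subseteq V(G)$. The following counting lemma is standard.

\begin{lemma}\label{lem:count}
Let $G$ be an $(\eps,d)$-uniform graph on $n$ vertices and let $J$ be a graph with
$s$ vertices. Given $U_a\subseteq V(G)$ for each $a\in V(J)$, the number of
homomorphisms $\psi\colon J\to G$ with $\psi(a)\in U_a$ for all $a$ is
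$d^{e(J)}\prod_a|U_a|\pm e(J)\eps n^s$.
\end{lemma}

\begin{proof}
Write this number as a sum of products of edge indicators, and replace the
indicators by $d$ one at a time. Once the images of the $s-2$ vertices outside the
current edge are fixed, a replacement changes the sum by at most
$|e_G(X,Y)-d|X||Y||\le\eps n^2$, for some sets $X,Y$.
\end{proof}

The next lemma provides the reserve. It uses the familiar link between $4$-cycles and
quasirandomness~\cite{CGW}. For proper colourings, sharper results are proved
in~\cite{APS}.

\begin{lemma}\label{lem:split}
Let $1/n\ll\eta\ll\eps\le1$ and $0\le\gamma\le1$. Let $G$ be an $n$-vertex
$(\eta,d)$-quasirandom graph with a locally $\eta n$-bounded colouring. Then $G$ is
$(\eps,d)$-uniform. Moreover, $G$ is the union of spanning subgraphs $R$ and $G_0$
with no colour in common, which are $(\eps,\gamma d)$-uniform and
$(\eps,(1-\gamma)d)$-uniform, respectively. If the colouring is locally
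$\frac{\eta n}{\log n}$-bounded, we may also require all degrees in $R$ and $G_0$ to
be $(\gamma d\pm\eps)n$ and $((1-\gamma)d\pm\eps)n$, respectively.
\end{lemma}

\begin{proof}
For every $Y\subseteq V(G)$ we have
\[
\sum_u\big(|N(u)\cap Y|-d|Y|\big)^2
=\sum_{v,w\in Y}\big(d(v,w)-d^2n\big)-2d|Y|\sum_{v\in Y}\big(d(v)-dn\big)\le6\eta n^3.
\]
So $G$ is $(\eps/2,d)$-uniform by the Cauchy--Schwarz inequality.

Put each colour class into $R$ independently with probability $\gamma$, and into
$G_0$ otherwise. Let $B(u,v)=\mathbf 1[uv\in E(R)]-\gamma\mathbf 1[uv\in E(G)]$ and
\[
T=\sum_{u,u',v,v'}B(u,v)B(u',v)B(u',v')B(u,v')\ge0.
\]
A term has mean zero unless its four pairs are edges and the colour of $uv$ recurs on
one of the other three. There are at most $3\eta n^4$ such terms, so $T\le6\eta n^4$
with probability at least $1/2$. In that case, two applications of Cauchy--Schwarz
give
\[
|e_R(X,Y)-\gamma e_G(X,Y)|\le nT^{1/4}\le\eps n^2/2
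\]
for all $X,Y$, and so both graphs are uniform as claimed.

Finally, suppose that the colouring is locally $\ell$-bounded with
$\ell=\eta n/\log n$. Then $d_R(v)-\gamma d_G(v)$ is a sum of independent terms of
mean zero and absolute value at most $\ell$, with total variance at most $\ell n$. By
Lemma~\ref{lem:freedman}, its absolute value exceeds $\eps n/2$ with probability at
most $2e^{-\eps^2n/(10\ell)}\le n^{-2}$. A union bound over $v$ finishes the proof.
\end{proof}

\subsection{Matchings in hypergraphs}
Given weights $x_e$ on the edges of a hypergraph, write $x(v)=\sum_{e\ni v}x_e$ and
$x(u,v)=\sum_{e\ni u,v}x_e$.

\begin{lemma}[Rounding lemma]\label{lem:round}
Let $0<\eps\ll\mu\ll\delta,1/k\le1$. Let $\cH$ be a hypergraph whose edges are
non-empty and have size at most $k$. Suppose that $x\colon E(\cH)\to[0,\eps]$
satisfies $x(v)\le1-\delta$ and $x(u,v)\le\eps$ for all distinct vertices $u,v$. Then
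there is a random matching $M$ in $\cH$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Pro[e\in M]\ge(1-\delta)x_e$ for every edge $e$;
\item if $s>0$ and $\omega\colon E(\cH)\to[0,\eps s]$ satisfy
$\sum_e\omega_ex_e\le s$, then $\sum_{e\in M}\omega_e\ge\sum_e\omega_ex_e-\delta s$
with probability at least $1-(|V(\cH)|+1)e^{-\mu/\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=4/\delta$. We maintain a weight $p_e$ for each edge and a multiplier $z_v$ for
each vertex. Initially $p_e=x_e$ and $z_v=1$. A vertex is \emph{frozen} if
$z_v>2/\delta$. An edge is \emph{active} if it has not yet been examined and contains
no frozen vertex. Go through the edges in a fixed order, skipping those that are not
active. An active edge $e$ is \emph{examined} as follows.
\begin{itemize}
\item With probability $p_e$, add $e$ to $M$ and set $\xi=0$. Otherwise set
$\xi=1/(1-p_e)$.
\item Multiply the weights of all other active edges meeting $e$ by $\xi$. Then
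multiply $z_v$ by $\xi$ for each $v\in e$.
\item Replace $p_e$ by $1-(1-p_e)\xi$, which equals $\mathbf 1[e\in M]$.
\end{itemize}
By induction, $\xi\in\{0\}\cup[1,2]$, all multipliers lie in $\{0\}\cup[1,K]$, and
every active edge has $p_e\le x_e\prod_{v\in e}z_v$. The weight of an edge never
changes after the step in which it ceases to be active. Hence
\begin{equation}\label{eq:bounded}
p_e\le K^kx_e\le1/2\qquad\text{for every edge $e$ that has not been examined.}
\end{equation}
Also $z_v=0$ exactly when $M$ covers $v$, so $M$ is a matching. Given the past, we
have $\Exp\xi=1$ and $\Exp(\xi-1)^2=p_e/(1-p_e)\le2K^kx_e$. In particular, every
weight is a martingale.

We use the following estimate twice.
\begin{itemize}
\item[$(*)$] \emph{Let $a\colon E(\cH)\to[0,(k+1)\eps]$ satisfy
$\sum_ea_ex_e\le k+1$. Suppose that a quantity changes by $(\xi-1)D$ when $e$ is
examined, where $D$ is determined by the past and $|D|\le K^ka_e$. Then the
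probability that it ever moves by $\delta/2$ or more from its initial value is at
most $e^{-\mu/\eps}$.}
\end{itemize}
Indeed, such a quantity is a martingale with steps of size at most $K^k(k+1)\eps$.
Its conditional variances sum to at most
$\sum_e2K^{3k}x_ea_e^2\le2K^{3k}(k+1)^2\eps$. So $(*)$ follows from
Lemma~\ref{lem:freedman}.

We first show that a given vertex $v$ is frozen with probability at most
$e^{-\mu/\eps}$. For each edge $e'\ni v$ we track a number $q_{e'}$, initially
$x_{e'}$. When an edge $e\not\ni v$ is examined while $v$ is uncovered, we multiply
$q_{e'}$ by $\xi$ for each active $e'\ni v$ that meets $e$. We make no other changes.
Thus, while $v$ is uncovered, every active $e'\ni v$ satisfies
$q_{e'}=p_{e'}/z_v\le K^kx_{e'}$. So $(*)$ applies to $Q=\sum_{e'\ni v}q_{e'}$, with
$a_e=0$ for $e\ni v$ and
\[
a_e=\sum_{e'\ni v,\ e'\cap e\ne\emptyset}x_{e'}\le\sum_{u\in e}x(u,v)\le k\eps
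\qquad\text{for }e\not\ni v.
\]
Here $\sum_ea_ex_e\le k\,x(v)\le k$. Since $Q$ starts at $x(v)\le1-\delta$, with
probability at least $1-e^{-\mu/\eps}$ it stays below $1-\delta/2$. Now, whenever an
edge $e\ni v$ is examined and $v$ remains uncovered, $1/z_v$ decreases by
$p_e/z_v=q_e$, and $q_e$ never changes again. Therefore $1/z_v\ge1-Q>\delta/2$ for as
long as $v$ is uncovered, and $v$ is never frozen.

At the end of the process $p_e=\mathbf 1[e\in M]$ unless $e$ was skipped, in which
case $e$ contains a frozen vertex. By \eqref{eq:bounded} we get
$x_e=\Exp p_e\le\Pro[e\in M]+K^kx_e\cdot ke^{-\mu/\eps}$, which gives~(i).

For~(ii) we may assume that $s=1$. By \eqref{eq:bounded}, we can apply $(*)$ to
$\sum_e\omega_ep_e$ with
\[
a_e=\omega_e+\sum_{e'\cap e\ne\emptyset}\omega_{e'}x_{e'}\le(k+1)\eps,
\qquad\sum_ea_ex_e\le(k+1)\sum_e\omega_ex_e\le k+1.
\]
If no vertex is frozen, then the final value of $\sum_e\omega_ep_e$ is
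$\sum_{e\in M}\omega_e$. A union bound gives~(ii).
\end{proof}

\subsection{Counting and packing rainbow subgraphs}
In an $n$-vertex $(\eps,d)$-uniform graph, call a vertex \emph{typical} if its degree
is $(d\pm\sqrt\eps)n$.

\begin{lemma}\label{lem:Psi}
Let $1/n\ll\eps\ll\delta,d,1/f$. Let $G$ be an $n$-vertex $(\eps,d)$-uniform graph
with a locally $\eps n$-bounded colouring. Then there is a set $\Psi$ of rainbow
embeddings of $F$ into $G$ with the following properties.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} At most $\delta d^hn^f$ homomorphisms $F\to G$ lie outside $\Psi$.
\item\label{A2} For $a\in V(F)$ and $v\in V(G)$, the number of $\psi\in\Psi$ with
$\psi(a)=v$ is $(1\pm\delta)d^hn^{f-1}$ if $v$ is typical, and $0$ otherwise.
\item\label{A3} Each edge of $G$ is used by at most $2h(1+\delta)d^{h-1}n^{f-2}$
members of $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
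Put $\theta=\sqrt\eps$. By uniformity, for any set $X$, all but at most $2\theta n$
vertices have $d|X|\pm\theta n$ neighbours in $X$. Call an edge $uv$ \emph{typical}
if $u$ and $v$ are typical and $d(u,v)=(d^2\pm2\theta)n$. Taking $X=V(G)$ and
$X=N(v)$, we see that at most $2\theta n$ vertices are atypical, and that each
typical vertex $v$ lies in at most $4\theta n$ atypical edges. So at most
$6\theta n^2$ edges are atypical. Let $\Psi$ consist of the rainbow embeddings that
use only typical vertices and edges.

The implicit constants below depend only on $f$. Let $uv$ be a typical edge and let
$aa'\in E(F)$. Apply Lemma~\ref{lem:count} to $F-a-a'$, with each of its sets equal
to $V(G)$, $N(u)$, $N(v)$ or $N(u)\cap N(v)$, as appropriate. This shows that
$(d^{h-1}\pm O(\theta))n^{f-2}$ homomorphisms send $(a,a')$ to $(u,v)$, which
gives~\ref{A3}.

In the same way, $(d^h\pm O(\theta))n^{f-1}$ homomorphisms send a given $a\in V(F)$
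to a given typical vertex $v$. Only $O(\theta n^{f-1})$ of these are non-injective or
use an atypical vertex or edge. If one of the others gives the same colour to two
edges of $F$, pick a vertex $a'\ne a$ lying in exactly one of these two edges. Given
the images of all other vertices, there are at most $\eps n$ choices for the image of
$a'$. So only $O(\theta n^{f-1})$ of the homomorphisms sending $a$ to $v$ lie outside
$\Psi$. This proves~\ref{A2}, and summing over $v$ proves~\ref{A1}.
\end{proof}

A \emph{packing} is a sequence $M_1,\dots,M_t$ of subsets of $\Psi$ such that the
copies of $F$ given by each $M_i$ are vertex-disjoint and have a rainbow union, and
these $t$ unions are edge-disjoint.

\begin{lemma}\label{lem:pack}
In the setting of Lemma~\ref{lem:Psi}, let $\delta\le1/10$ and put
\[
t=\frac{fdn}{2h},\qquad x=\frac{1-4\delta}{fd^hn^{f-1}}.
\]
Suppose that the colouring is $(1+\delta)t$-bounded.
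\begin{enumerate}[label={\rm(\roman*)}]
\item There is a packing with $\sum_i|M_i|\ge(1-7\delta)tn/f$.
\item Suppose also that the colouring is locally $\ell$-bounded, where
$\ell=\eps n/\log n$. Let $\Omega$ be a family of at most $n^4$ functions
$\omega\colon[t]\times\Psi\to[0,f\ell]$, each satisfying
$\bar\omega:=x\sum_{i,\psi}\omega(i,\psi)\le fn$. Then there is a packing with
$\sum_i\sum_{\psi\in M_i}\omega(i,\psi)\ge\bar\omega-\delta fn$ for all
$\omega\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in~\cite{KKKO}, let $\cH$ be a hypergraph whose vertices are the edges of $G$, the
pairs $(v,i)$ with $v\in V(G)$ and $i\in[t]$, and the pairs $(c,i)$ with $c$ a colour
of $G$ and $i\in[t]$. Each $(i,\psi)\in[t]\times\Psi$ gives a hyperedge of weight
$x$. It consists of the edges of $\psi(F)$ and the pairs $(v,i)$ and $(c,i)$ for the
vertices $v$ and colours $c$ of $\psi(F)$. The matchings of $\cH$ are precisely the
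packings.

By \ref{A2}, the total weight at $(v,i)$ is at most $(1-4\delta)(1+\delta)$. By
\ref{A3}, for each $i$ the hyperedges $(i,\psi)$ through a given edge of $G$ have
total weight at most $(1-4\delta)(1+\delta)/t$. So the total weight at any vertex of
$\cH$ is at most $(1-4\delta)(1+\delta)^2\le1-\delta$.

In case~(i) put $\ell=\eps n$. We claim that any two vertices of $\cH$ lie in
$O(\ell n^{f-2})$ hyperedges. Two edges of $G$ span at least three vertices, and so
lie in $O(tn^{f-3})$ hyperedges. Any other pair determines $i$. If the pair includes
an edge of $G$, or has the form $(v,i),(v',i)$, then it also determines two vertices
of $\psi(F)$, and we get $O(n^{f-2})$. There remains the case of $(c,i)$ together
with $(v,i)$ or $(c',i)$. The edge of colour $c$ in $\psi(F)$ has an end that is not
$v$, or is not on the edge of colour $c'$, respectively. Each colour has $O(n)$
edges, so there are $O(n^{f-2})$ ways to place all vertices but this end, and then at
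most $\ell$ ways to place it. This proves the claim.

Hence Lemma~\ref{lem:round} applies with $k=f+2h$ and with $C\ell/n$ in place of
$\eps$, where $C=C(f,d)\ge1$ and $\eps\ll\mu\ll\delta,1/f$. By \ref{A1} and
Lemma~\ref{lem:count} we have $|\Psi|\ge(1-2\delta)d^hn^f$. So the expected size of
the random matching is at least $(1-\delta)xt|\Psi|\ge(1-7\delta)tn/f$, which
proves~(i). For~(ii), take $s=fn$ and note that $|V(\cH)|<n^4$. Each $\omega$ fails
with probability at most $n^4\cdot n^{-\mu/(C\eps)}\le n^{-5}$, so a union bound
applies.
\end{proof}

\section{Approximate decompositions into near-spanning structures}\label{sec:near}

\subsection{Proof of Theorem~\ref{thm:nearF}}
Choose $1/n_0\ll\eta\ll\eps\ll\delta\ll\alpha,d_0,1/f$. The given graph $G$ is
$(\eps,d)$-uniform by Lemma~\ref{lem:split}. Take a packing from
Lemma~\ref{lem:pack}(i). Since each $|M_i|$ is at most $n/f$, at least
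$(1-3\sqrt\delta)t$ of the $M_i$ cover at least $(1-3\sqrt\delta)n$ vertices.
Together these have at least $(1-3\sqrt\delta)^2dn^2/2\ge(1-\alpha)e(G)$ edges. \qed

\subsection{Proof of Theorem~\ref{thm:nearC}}
We pack long paths and link them by reserve edges, using depth-first search in the
manner of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

Choose $1/n_0\ll\eta\ll\eps\ll1/L\ll\gamma\ll\alpha,d_0$, and split the given graph
$G$ into $R$ and $G_0$ by Lemma~\ref{lem:split}. Apply Lemma~\ref{lem:pack}(i) to
$G_0$, with $F$ a path on $L$ vertices and $\delta=2\gamma$. This is possible because
$t\ge(1-\gamma)dn/2$; note also that $t\le n$. At least $(1-4\sqrt\gamma)t$ of the
$M_i$ cover at least $(1-4\sqrt\gamma)n$ vertices. We turn these into cycles one at a
time, using at most $n/L$ edges of $R$ for each.

Consider such an $M_i$. It consists of $m$ paths, where $n/(2L)\le m\le n/L$. The
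first $\gamma L$ vertices of a path form its \emph{head}, and the last $\gamma L$ its
\emph{tail}. We shall \emph{record} at most $m$ edges of $R$. An edge of $R$ is
\emph{allowed} if it lies in no earlier cycle and its colour differs from those of
all edges recorded so far for $M_i$. At most $tn/L+mn\le2n^2/L$ edges of $R$ are not
allowed. By uniformity, $R$ has at least $\gamma d(\gamma^2n/2)^2-\eps n^2>2n^2/L$
edges between the tails of any $\gamma m$ paths and the heads of any $\gamma m$
paths. So at all times,
\begin{equation}\label{eq:link}
\text{some allowed edge joins the tails of any $\gamma m$ paths to the heads of any
$\gamma m$ paths.}
\end{equation}

Each path is \emph{unvisited}, \emph{on the stack} or \emph{discarded}, and initially
all are unvisited. If the stack is empty, push any unvisited path onto it. If an
allowed edge joins the tail of the top path to the head of an unvisited path, record
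this edge and push that path. Otherwise discard the top path. Stop when the numbers
of unvisited and discarded paths are equal; their difference drops by one at each
step.

The set of allowed edges only shrinks, so no allowed edge joins the tail of a
discarded path to the head of an unvisited one. By \eqref{eq:link}, the stack
therefore holds more than $(1-2\gamma)m$ paths, and consecutive ones are linked by
recorded edges. By \eqref{eq:link} again, an allowed edge joins the tail of one of
the top $\gamma m$ paths to the head of one of the bottom $\gamma m$ paths. It closes
a rainbow cycle which uses at least $(1-2\gamma)L$ vertices from each of at least
$(1-4\gamma)m$ paths.

Altogether we obtain at least $(1-5\sqrt\gamma)dn/2$ edge-disjoint rainbow cycles,
each of length at least $(1-5\sqrt\gamma)n$. \qed

\section{Spanning structures}\label{sec:span}

The plan for Theorems~\ref{thm:F} and~\ref{thm:C} is as follows.
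\begin{itemize}
\item We reserve a graph $R$ and find an evenly distributed packing in the rest
of~$G$.
\item We extend each $M_i$ to an $F$-factor or Hamilton cycle $H_i$ of the
\emph{complete} graph on $V(G)$. Every added edge meets one of a few small vertex
sets, called gaps.
\item We exchange each vertex of a gap with a vertex elsewhere in $H_i$, called a
pivot. The exchanges preserve the isomorphism type of $H_i$, and we choose them so
that all the edges they create lie in $R$.
\end{itemize}

\subsection{The switching lemma}
Let $R$ be a coloured graph and let $H$ be any graph on $V(R)$. Write $d_c(v)$ for
the number of edges of colour $c$ at $v$ in $R$. Given vertices $u,v$, possibly
equal, call $y$ \emph{$(u,v)$-suitable in $H$} if the pair $vy$ and the pairs $uz$
with $z\in N_H(y)$ are edges of $R$ with pairwise distinct colours. This means that
$u$ could take the place of $y$ in $H$, and that $y$ could be placed next to $v$.

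\begin{lemma}[Switching lemma]\label{lem:switch}
Let $1/n\ll\eps\ll\zeta\ll\beta,\rho,1/b\le1$ and $t\le bn$. Let $R$ be an
$(\eps,\rho)$-uniform graph on a set $V$ of size $n$, with a $bn$-bounded, locally
$\eps n$-bounded colouring. For each $i\in[t]$, let $H_i$ be a graph on $V$ with
$\Delta(H_i)<b$. Suppose that $H_i$ comes with a set $W_i\subseteq V$, a family of
disjoint non-empty vertex sets called \emph{gaps}, and a set of vertices called
\emph{pivots}, such that the following hold.
\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} Each gap has at most $b$ vertices, each of which has at most one
$H_i$-neighbour outside that gap. No edge of $H_i$ joins two gaps. The set $W_i$
contains all vertices in gaps and all their $H_i$-neighbours.
\item\label{B2} We have $|W_i|\le\zeta n$ and $\sum_{v\in W_i}d_c(v)\le\zeta n$ for
every colour $c$. Each vertex lies in at most $\zeta n$ of the sets $W_1,\dots,W_t$.
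\item\label{B3} The pivots lie outside $W_i$ and have disjoint closed neighbourhoods
in $H_i$. For all $u,v\in V$, at least $\beta n$ pivots are $(u,v)$-suitable in
$H_i$.
\end{enumerate}
Then there are graphs $H_i'\cong H_i$ on $V$ and edge-disjoint rainbow subgraphs
$R_1,\dots,R_t$ of $R$ such that every edge of $H_i'$ either lies in $R_i$ or is an
edge of $H_i$ meeting no gap of $H_i$.
\end{lemma}

\begin{proof}
Fix $i$ and a gap $S$ of $H_i$. Neighbourhoods are taken in $H_i$. For $u\in S$, let
$u^*$ be its neighbour outside $S$, or let $u^*=u$ if there is none. Consider the
homomorphisms $\sigma\colon H_i[S]\to R$ that send each $u\in S$ to a
$(u,u^*)$-suitable pivot. With each such $\sigma$ we list the following edges of $R$,
at most $2b^2$ in all:
\begin{itemize}
\item for each $u\in S$, the \emph{outer edges of $u$}, namely $u^*\sigma(u)$ and the
edges $uz$ with $z\in N(\sigma(u))$;
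\item the \emph{inner edges} $\sigma(u)\sigma(u')$, for $uu'\in E(H_i[S])$.
\end{itemize}
Call $\sigma$ a \emph{switch} for $S$ if it is injective and the listed edges have
distinct colours.

Put $s=|S|$ and $\kappa=\rho^{b^2}\beta^b/2$. We claim that there are at least
$\kappa n^s$ switches. By \ref{B3} and Lemma~\ref{lem:count}, there are at least
$(2\kappa-b^2\eps)n^s$ homomorphisms $\sigma$ as above, and at most $b^2n^{s-1}$ of
them are not injective. Two outer edges of the same vertex have distinct colours by
suitability. For any other two listed edges, there is $u\in S$ such that exactly one
of the two depends on $\sigma(u)$. Fix $u$ and the other values of $\sigma$. The
listed edges that do not depend on $\sigma(u)$ have at most $2b^2$ colours. Each of
the others joins a vertex of $N[\sigma(u)]$ to one of at most $b+1$ fixed vertices,
and any vertex of $N[\sigma(u)]$ determines the pivot $\sigma(u)$. So at most
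$2b^2(b+1)\eps n$ choices of $\sigma(u)$ produce a common colour between these two
groups. Thus at most $4b^4\eps n^s$ injective maps $\sigma$ fail to be switches, and
the claim follows.

Choose a uniformly random switch $\sigma$ for every gap $S$ of every $H_i$,
independently. Let $X_{i,S}$ consist of the listed edges, the pairs $(c,i)$ for their
colours $c$, and the pairs $(y,i)$ with $y\in\sigma(S)$. Then $|X_{i,S}|\le5b^2$. We
check the hypothesis of Lemma~\ref{lem:lll}.

By the claim, $\sigma(S)$ contains a given vertex with probability at most
$b/(\kappa n)$, and two given vertices with probability at most $b^2/(\kappa n^2)$.
Let $S^+=\bigcup_{u\in S}N[u]\subseteq W_i$. An edge $e$ of $R$ can be an outer edge
only if one end lies in $S^+$ and $\sigma(S)$ contains the unique pivot whose closed
neighbourhood contains the other end. Therefore
\[
\Pro[e\in X_{i,S}]\le\frac b{\kappa n}|e\cap S^+|+\frac{b^2}{\kappa n^2}.
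\]
The graph $H_i$ has at most $\zeta n$ gaps, and each vertex lies in $S^+$ for at most
$b$ of them. Summing over the gaps of $H_i$ gives
\begin{equation}\label{eq:load}
\sum_S\Pro[e\in X_{i,S}]\le\frac{b^2}{\kappa n}\big(|e\cap W_i|+\zeta\big).
\end{equation}
Now sum \eqref{eq:load} over $i\in[t]$ for a fixed edge $e$, or over the edges $e$ of
colour $c$ for a fixed $i$. By \ref{B2}, the expected number of sets containing a
given edge $e$, or a given pair $(c,i)$, is at most $b^2(b+2)\zeta/\kappa$. For a
pair $(y,i)$ it is at most $b\zeta/\kappa$. Both bounds are less than $1/(20b^2)$. So
by Lemma~\ref{lem:lll} we can choose the switches so that the sets $X_{i,S}$ are
pairwise disjoint.

Let $R_i$ consist of the listed edges of the switches chosen for $H_i$. These graphs
are rainbow and edge-disjoint. No pivot of $H_i$ is used twice, so there is a
permutation $\pi_i$ of $V$ that exchanges each vertex $u$ in a gap with its pivot
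$\sigma(u)$ and fixes all other vertices. Put $H_i'=\pi_i(H_i)$. By \ref{B1} and
\ref{B3}, $\pi_i$ fixes every neighbour of a pivot, and every neighbour of a gap that
lies outside that gap. Hence an edge inside a gap becomes an inner edge, an edge
$uu^*$ leaving a gap becomes $\sigma(u)u^*$, and an edge $\sigma(u)z$ becomes $uz$.
All other edges of $H_i$ are fixed and meet no gap.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:F} and~\ref{thm:C}}
We refer to the two theorems as the \emph{factor case} and the \emph{cycle case}. Put
$b=f$ in the factor case and $b=12$ in the cycle case, and choose
\[
1/n_0\ll\eta\ll\eps\ll\delta\ll1/L\ll\beta\ll\gamma\ll\alpha,d_0,1/b.
\]
We define sets $Y\subseteq A\subseteq V(F)$. In the factor case, $A=V(F)$ and $Y$
consists of any one vertex. In the cycle case, $F$ is the path $1,2,\dots,L$, the set
$A$ is $\{3,\dots,L-2\}$, and $Y$ consists of the multiples of $3$ in $A$. In both
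cases $f\le L$, $\Delta(F)<b$ and $|Y|\ge f/b$, and the vertices of $Y$ have disjoint
closed neighbourhoods.

Split the given graph $G$ into $R$ and $G_0$ by Lemma~\ref{lem:split}. Write
$V=V(G)$, $\rho=\gamma d$, $d'=(1-\gamma)d$ and $\ell=\eps n/\log n$. Then $R$ has
minimum degree at least $\rho n/2$, and every vertex of $G_0$ is typical. Let $\Psi$,
$x$ and $t=fd'n/(2h)$ be given by Lemmas~\ref{lem:Psi} and~\ref{lem:pack} for $G_0$.
Since $\gamma\le\alpha$, the colouring of $G$ is $t$-bounded. Also $t\le bn$. We
apply Lemma~\ref{lem:pack}(ii) with two kinds of functions, fewer than $n^4$ in all.

The first kind will give \ref{B2}. Consider the following functions
$w\colon V\times[t]\to[0,\ell]$, for all $i\in[t]$, $v\in V$ and colours $c$:
\begin{itemize}
\item the indicator of $V\times\{i\}$;
\item the indicator of $\{v\}\times[t]$;
\item the function $(u,j)\mapsto d_c(u)\mathbf 1[j=i]$.
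\end{itemize}
The sum $|w|$ of the values of $w$ is at most $fn$, and in the cycle case it is at
most $n$. For each $w$ we include $\omega(j,\psi)=\sum_{a\in A}w(\psi(a),j)$. By
\ref{A2},
\begin{equation}\label{eq:mean}
(1-5\delta)\frac{|A|}f|w|\le\bar\omega\le|w|.
\end{equation}

The second kind will give \ref{B3}. For all $i\in[t]$ and $u,v\in V$ we include the
function $\omega$ for which $\omega(i,\psi)$ is the number of $y\in Y$ such that
$\psi(y)$ is $(u,v)$-suitable in $\psi(F)$, and $\omega(j,\psi)=0$ for $j\ne i$. Here
$\bar\omega\le fx|\Psi|\le n$. For a lower bound, fix $y\in Y$. By
Lemma~\ref{lem:count}, at least $(\rho/2)^b(d')^hn^f-h\eps n^f$ homomorphisms
$F\to G_0$ send $y$ into $N_R(v)$ and $N_F(y)$ into $N_R(u)$. At most
$b^2\ell n^{f-1}$ of them repeat a colour among the edges required for suitability,
and at most $\delta(d')^hn^f$ lie outside $\Psi$ by \ref{A1}. Hence
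\begin{equation}\label{eq:pivot}
\bar\omega\ge|Y|\cdot x\cdot\tfrac23(\rho/2)^b(d')^hn^f
\ge\frac{(\rho/2)^b}{2b}\,n\ge2\beta n.
\end{equation}

Let $M_1,\dots,M_t$ be the resulting packing, and put
$W_i=V\setminus\bigcup_{\psi\in M_i}\psi(A)$. By \eqref{eq:mean}, each $w$ satisfies
\[
\sum_{i\in[t]}\sum_{v\in W_i}w(v,i)
\le\Big(1-\frac{|A|}f\Big)|w|+5\delta|w|+\delta fn
\le\frac{4n}L+6\delta fn\le\frac{5n}L.
\]
So \ref{B2} holds with $\zeta=5/L$. We now define $H_i$ and its gaps.
\begin{itemize}
\item In the factor case, split the vertices not covered by $M_i$ into sets of size
$f$. These are the gaps. Form $H_i$ by adding an arbitrary copy of $F$ on each gap to
the copies given by $M_i$.
\item In the cycle case, $|W_i|\le5n/L$ implies that $M_i$ has at least $n/(2L)$
paths and misses at most $5n/L$ vertices. Form a cycle $H_i$ on $V$ by arranging the
paths cyclically and inserting at most $10$ uncovered vertices between each path and
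the next. A gap consists of the last vertex of one path, the first vertex of the
next, and the vertices inserted between them.
\end{itemize}
In both cases \ref{B1} holds, and every edge of $H_i$ that meets no gap comes from
$M_i$. Let the pivots of $H_i$ be the vertices $\psi(y)$ with $\psi\in M_i$ and
$y\in Y$. Such a vertex has the same neighbours in $H_i$ as in $\psi(F)$. By
\eqref{eq:pivot}, for all $u,v$ at least $2\beta n-\delta fn\ge\beta n$ pivots are
$(u,v)$-suitable, and so \ref{B3} holds.

Lemma~\ref{lem:switch} now gives graphs $H_i'\cong H_i$, all of whose edges come from
$M_i$ or from $R_i$. As $G_0$ and $R$ have no colour in common, $H_1',\dots,H_t'$ are
edge-disjoint rainbow $F$-factors, or Hamilton cycles, of $G$. Together they have at
least $t\cdot hn/f=d'n^2/2\ge(1-\alpha)e(G)$ edges. \qed

\section{Concluding remarks}
The factor $\log n$ in Theorems~\ref{thm:F} and~\ref{thm:C} is used only for two
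union bounds, in Lemma~\ref{lem:split} and in Lemma~\ref{lem:pack}(ii). If the
colouring is merely locally $\eta n$-bounded, then a vertex may see only a bounded
number of colours, and a random reserve may contain none of them. So our argument
does not remove this last logarithm. We have also not considered the multipartite
analogues, including the one for arrays, which are stated without proof in the final
section of~\cite{KKKO}.

\end{document}
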